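\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{H\"older regularity of minimizers for the fractional denoising problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Novaga and Onoue proved that, in the plane, the minimizer of the denoising functional
with $s$-fractional total variation is locally $\beta$-H\"older continuous if the datum
is, provided that $\beta\in(1-s,1]$. We give a short and self-contained proof, valid in
every dimension $n\ge2$ and for every $\beta\in(0,1]$. It consists in showing that the
minimizer has compact support and then comparing it with its own translates.
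\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$, $s\in(0,1)$ and $K(x)\coloneqq|x|^{-(n+s)}$. Given a datum $f\in L^2(\R^n)$,
we consider the problem
\begin{equation}\label{problem}
\min\left\{\F_{K,f}(u)\mid u\in L^2(\R^n)\right\},
\end{equation}
where
\begin{equation*}
\F_{K,f}(u)\coloneqq\frac12\int_{\R^n}\int_{\R^n}K(x-y)\,|u(x)-u(y)|\,dx\,dy
+\frac12\int_{\R^n}(u-f)^2\,dx .
\end{equation*}
This functional is finite at $u=0$, strictly convex, coercive and, by Fatou's lemma,
lower semi-continuous in $L^2(\R^n)$. Therefore \eqref{problem} has exactly one solution.

Problem \eqref{problem} is a nonlocal version of the image denoising model of Rudin, Osher
and Fatemi \cite{ROF}, in which the first term is the total variation $\int|\nabla u|$.
For that model, Caselles, Chambolle and Novaga \cite{CCN} proved that local H\"older
continuity passes from the datum to the minimizer when $n\le7$. Continuity and Lipschitz
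estimates in arbitrary dimension were later obtained by Mercier \cite{Mercier} and
Porretta \cite{Porretta}.

In the nonlocal case, Novaga and Onoue \cite[Theorem 1.1]{NO} proved the following: if
$n=2$ and $f\in L^2(\R^2)\cap L^\infty(\R^2)$ is locally $\beta$-H\"older continuous with
$\beta\in(1-s,1]$, then the minimizer is locally $\beta$-H\"older continuous in $\R^2$.
They show that the super-level sets of the minimizer solve a prescribed nonlocal mean
curvature problem, and that their boundaries are of class $C^2$ by the regularity theory
of \cite{FFMMM,SV13,BFV}. They then bound from below the distance between two such
boundaries by differentiating the nonlocal mean curvature as in \cite{DdPW}. Both
restrictions, $n=2$ and $\beta>1-s$, come from the need for smooth boundaries. We are not
aware of another proof. Related works deal with an $L^1$ fidelity term \cite{Bessas,BS}
and with strictly convex integrands of linear growth \cite{DGKS}.

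The aim of this paper is to give an elementary proof of their theorem, in the following
stronger form.

\begin{theorem}\label{mainTheorem}
Let $n\ge2$, $s\in(0,1)$ and $f\in L^2(\R^n)\cap L^\infty(\R^n)$, and let $u$ be the
minimizer of $\F_{K,f}$. Then there is $R>0$ such that $u=0$ a.e.\ outside $B_R$. If $f$
is continuous, then $u$ has a continuous representative, which satisfies
\begin{equation}\label{modulus}
|u(x)-u(y)|\le\omega(|x-y|)\qquad\text{for all $x,y\in\R^n$ with $|x-y|\le1$},
\end{equation}
where $\omega$ is the modulus of continuity of $f$ in $B_{R+1}$. In particular, if $f$ is
locally $\beta$-H\"older continuous for some $\beta\in(0,1]$, then $u$ is
$\beta$-H\"older continuous in $\R^n$.
\end{theorem}

In \cite{NO} the competitors are also required to belong to $L^1(\R^n)$. The minimizer is
the same, because the solution of \eqref{problem} has compact support and hence lies in
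$L^1(\R^n)$. As in \cite{NO}, the hypothesis on $f$ is made in the whole space. We do not
claim an interior estimate for data that are regular only in a given subdomain.

The proof runs as follows. The translate $u(\cdot+h)$ is the minimizer for the datum
$f(\cdot+h)$, so the increments of $u$ are controlled by those of $f$. This is not enough
by itself, since the H\"older constant of $f$ may blow up at infinity. However, the
comparison involves $f$ only at points where $u(\cdot+h)\ne u$, so it suffices to know that
$u$ has compact support. We obtain this by lowering $u$ slightly with a Lipschitz cut-off
function. Only the minimality of $u$ against explicit competitors is used. We need no
Euler--Lagrange equation, no minimality or regularity of level sets, and no isoperimetric
inequality.

Each of the two steps has classical antecedents. Comparison with translates is the method
of Miranda \cite{Miranda}, and the computation in Lemma \ref{lemComparison} is the nonlocal
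analogue of one in \cite[Section 3]{Mercier}; see also the comparison principle in
\cite[Section 3.2]{NO}. For the classical total variation, compactness of the support is
derived from density estimates in \cite{CDPP,IMS}. Our volume estimate and its iteration
follow the De Giorgi scheme behind the nonlocal density estimates of \cite{CRS,SV11}.
Boundedness of level sets also appears in \cite[Section 3.4]{NO}, where it is treated
following \cite{CeNo} and serves as a preliminary to the curvature argument. What we add is
a direct proof that the support is compact, and the observation that this fact and a
translation give the whole theorem.

The paper is organized as follows. Section \ref{secNotation} fixes the notation. In
Section \ref{secComparison} we compare the minimizer with its translates. In Section
\ref{secVolume} we prove a volume estimate for its super-level sets, from which we deduce
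in Section \ref{secSupport} that its support is bounded. Theorem \ref{mainTheorem} is
proved in Section \ref{secHolder}.

\section{Notation}\label{secNotation}

We write $B_r(x)$ for the open ball of radius $r$ centred at $x$, and $B_r\coloneqq B_r(0)$.
For a measurable set $A\subset\R^n$, we denote by $|A|$, $A^c$ and $\chi_A$ its Lebesgue
measure, complement and characteristic function. We set $a\vee b\coloneqq\max\{a,b\}$,
$a\wedge b\coloneqq\min\{a,b\}$ and $a_+\coloneqq a\vee0$. For a measurable function $v$
and $h\in\R^n$, we put $v_h(x)\coloneqq v(x+h)$ and
\begin{equation*}
[v]_K\coloneqq\frac12\int_{\R^n}\int_{\R^n}K(x-y)\,|v(x)-v(y)|\,dx\,dy .
\end{equation*}
This quantity does not change if we translate $v$ or add a constant to it.

Throughout, $u$ denotes the solution of \eqref{problem}. Note that
$[u]_K\le\F_{K,f}(0)<\infty$. The letter $C$ stands for positive constants that depend only
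on $n$ and $s$ and may change from line to line.

\section{Preliminary results}

\subsection{Comparison between the minimizer and its translates}\label{secComparison}

We first show that an increment of $u$ can exceed a given threshold only if the
corresponding increment of $f$ reaches that threshold somewhere in the same set.

\begin{lemma}\label{lemComparison}
Let $h\in\R^n$, $c\ge0$ and $D\coloneqq\{u_h-u>c\}$. If $f_h-f<c$ a.e.\ in $D$, then $|D|=0$.
\end{lemma}

\begin{proof}
For all real numbers $a,b,a',b'$ we have
\begin{equation}\label{lattice}
|(a\vee b)-(a'\vee b')|+|(a\wedge b)-(a'\wedge b')|\le|a-a'|+|b-b'| .
\end{equation}
Indeed, equality holds if $(a-b)(a'-b')\ge0$. Otherwise we may assume that $a>b$ and
$a'<b'$. Then $a-b'$ and $b-a'$ lie between $b-b'$ and $a-a'$ and have the same sum as these
two numbers, so \eqref{lattice} follows from the convexity of the absolute value.

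Let $w\coloneqq(u_h-u-c)_+$, which belongs to $L^2(\R^n)$ because $c\ge0$. Since
$u+w=u\vee(u_h-c)$ and $u_h-w-c=u\wedge(u_h-c)$, inequality \eqref{lattice} gives
\begin{equation*}
[u+w]_K+[u_h-w]_K\le[u]_K+[u_h]_K .
\end{equation*}
As $u$ minimizes $\F_{K,f}$ and $u_h$ minimizes $\F_{K,f_h}$, we obtain
\begin{align*}
0&\le\F_{K,f}(u+w)-\F_{K,f}(u)+\F_{K,f_h}(u_h-w)-\F_{K,f_h}(u_h)\\
&\le\int_{\R^n}\bigl(w\,(u-f)-w\,(u_h-f_h)+w^2\bigr)\,dx
=\int_D w\,(f_h-f-c)\,dx .
\end{align*}
The last integrand is negative a.e.\ in $D$, so $|D|=0$.
\end{proof}

\subsection{A volume estimate for super-level sets}\label{secVolume}

The following lemma is the only place where the specific form of $K$ is used.

\begin{lemma}\label{lemVolume}
Let $t\ge0$ be such that $E\coloneqq\{u>t\}$ has finite measure. Let $\eta:\R^n\to[0,1]$ be
$L$-Lipschitz with $L\ge0$, and set $A\coloneqq E\cap\{\eta>0\}$. Then
\begin{equation}\label{volume}
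\int_A\eta\,dx\le C\,|A|^{\frac sn}\left(\int_A|f|\,dx+L^s|A|\right).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|A|>0$. For every $x\in\R^n$ we have the two bounds
\begin{equation}\label{kernel}
\int_{A^c}K(x-y)\,dy\ge\frac{|A|^{-\frac sn}}{C},\qquad
\int_{\R^n}K(x-y)\,|\eta(x)-\eta(y)|\,dy\le C\,L^s .
\end{equation}
For the first one, which is well known (see \cite{SV11}), choose $\rho$ with
$|B_\rho|=2|A|$. Then $|B_\rho(x)\setminus A|\ge|A|$, so the integral is at least
$|A|\,\rho^{-(n+s)}$. The second one follows from $|\eta(x)-\eta(y)|\le1\wedge(L|x-y|)$
and $0<s<1$.

For $\eps>0$ we define
\begin{equation*}
\varphi_\eps\coloneqq\eta\wedge\frac{(u-t)_+}{\eps},\qquad v\coloneqq u-\eps\varphi_\eps .
\end{equation*}
Thus $v=u$ in $A^c$ and $v=(u-\eps\eta)\vee t$ in $A$. In particular $0\le v\le u$ in $A$,
and $v\in L^2(\R^n)$. We claim that, for $x\in A$ and $y\in\R^n$,
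\begin{equation}\label{pointwise}
|v(x)-v(y)|+\eps\,\varphi_\eps(x)\,\chi_{A^c}(y)\le|u(x)-u(y)|+2\eps\,|\eta(x)-\eta(y)| .
\end{equation}
There are three cases.
\begin{itemize}
\item If $y\in A$, then $|v(x)-v(y)|\le|u(x)-u(y)|+\eps|\eta(x)-\eta(y)|$, because the map
$a\mapsto a\vee t$ is $1$-Lipschitz.
\item If $y\notin E$, then $v(y)=u(y)\le t\le v(x)$, so
$|v(x)-v(y)|+\eps\varphi_\eps(x)=|u(x)-u(y)|$.
\item If $y\in E\setminus A$, then $|v(x)-v(y)|\le|u(x)-u(y)|+\eps\varphi_\eps(x)$.
Moreover $\eta(y)=0$, so $\varphi_\eps(x)\le|\eta(x)-\eta(y)|$.
\end{itemize}
This proves \eqref{pointwise}. We integrate it against $\frac12K(x-y)$ over $A\times A$ and
against $K(x-y)$ over $A\times A^c$. Since $v=u$ in $A^c$, the bounds \eqref{kernel} yield
\begin{equation}\label{gain}
[v]_K+\frac{\eps\,|A|^{-\frac sn}}{C}\int_A\varphi_\eps\,dx\le[u]_K+C\,\eps\,L^s|A| .
\end{equation}
On the other hand, $0\le u-v\le\eps$ and $u+v\ge0$ in $A$. Hence
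$\F_{K,f}(u)\le\F_{K,f}(v)$ implies
\begin{equation}\label{cost}
[u]_K\le[v]_K+\int_A(u-v)\Bigl(f-\frac{u+v}2\Bigr)\,dx\le[v]_K+\eps\int_A|f|\,dx .
\end{equation}
We add \eqref{gain} and \eqref{cost}, cancel the finite terms $[u]_K$ and $[v]_K$, and
divide by $\eps$. Since $\varphi_\eps\uparrow\eta$ in $A$ as $\eps\downarrow0$, we obtain
\eqref{volume}.
\end{proof}

\subsection{Boundedness of the support of minimizers}\label{secSupport}

We now apply Lemma \ref{lemVolume} twice: first with $\eta\equiv1$, and then with cut-off
functions that vanish in a large ball.

\begin{lemma}\label{lemSupport}
If $f\in L^2(\R^n)\cap L^\infty(\R^n)$, then there is $R>0$ such that $u=0$ a.e.\ outside $B_R$.
\end{lemma}

\begin{proof}
Since $-u$ is the minimizer for the datum $-f$, it is enough to show that $\{u>0\}$ is
contained in a ball up to a null set.

For $t>0$, the set $E_t\coloneqq\{u>t\}$ has finite measure because $u\in L^2(\R^n)$.
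Lemma \ref{lemVolume} with $\eta\equiv1$ and $L=0$, together with the Cauchy--Schwarz
inequality, gives
\begin{equation*}
|E_t|\le C\,\|f\|_{L^2}\,|E_t|^{\frac sn+\frac12}.
\end{equation*}
As $\frac sn+\frac12<1$, this bounds $|E_t|$ independently of $t$. Letting $t\downarrow0$,
we find that $\{u>0\}$ has finite measure. Therefore
\begin{equation*}
m(r)\coloneqq|\{u>0\}\setminus B_r|\longrightarrow0\qquad\text{as $r\to\infty$}.
\end{equation*}

For $r>0$ and $\delta\in(0,1]$, we apply Lemma \ref{lemVolume} with $t=0$ and
$\eta(x)=1\wedge\bigl((|x|-r)_+/\delta\bigr)$. Here $L=1/\delta$, $|A|=m(r)$, and $\eta=1$
outside $B_{r+\delta}$, so
\begin{equation}\label{recursion}
m(r+\delta)\le M\,\delta^{-s}\,m(r)^{1+\frac sn},\qquad M\coloneqq C\,(1+\|f\|_{L^\infty}).
\end{equation}
Choose $r_0$ so large that $M\,m(r_0)^{s/n}\le2^{-n}$, and set $r_{k+1}\coloneqq r_k+2^{-k}$
for $k\ge0$. Then $m(r_k)\le2^{-nk}m(r_0)$ for every $k$. Indeed, if this holds for some
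$k$, then \eqref{recursion} gives
\begin{equation*}
m(r_{k+1})\le M\,2^{ks}\bigl(2^{-nk}m(r_0)\bigr)^{1+\frac sn}
=M\,m(r_0)^{\frac sn}\,2^{-nk}\,m(r_0)\le2^{-n(k+1)}m(r_0).
\end{equation*}
Since $r_k<r_0+2$ for every $k$, we conclude that $m(r_0+2)=0$.
\end{proof}

\section{H\"older regularity of minimizers}\label{secHolder}

The main result follows by combining Lemmas \ref{lemComparison} and \ref{lemSupport}.

\begin{proof}[Proof of Theorem \ref{mainTheorem}]
Let $R$ be given by Lemma \ref{lemSupport}. Assume that $f$ is continuous, so that
\begin{equation*}
\omega(\rho)\coloneqq\sup\left\{|f(x)-f(y)|\mid x,y\in B_{R+1},\ |x-y|\le\rho\right\}
\longrightarrow0\qquad\text{as $\rho\downarrow0$}.
\end{equation*}
Fix $h\in\R^n$ with $|h|\le1$, fix $c>\omega(|h|)$, and let $D\coloneqq\{u_h-u>c\}$. If
$x\in D$, then $u(x)$ and $u(x+h)$ are not both zero. Hence, for a.e.\ $x\in D$, one of the
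points $x$ and $x+h$ lies in $B_R$, and so both lie in $B_{R+1}$. It follows that
$f_h-f\le\omega(|h|)<c$ a.e.\ in $D$, and Lemma \ref{lemComparison} gives $|D|=0$. Letting
$c\downarrow\omega(|h|)$ and repeating the argument with $-h$, we obtain
\begin{equation}\label{increments}
\|u_h-u\|_{L^\infty}\le\omega(|h|)\qquad\text{whenever $|h|\le1$}.
\end{equation}

For $\eps\in(0,1)$, let $\varrho_\eps\ge0$ be a standard mollifier supported in $B_\eps$.
By \eqref{increments} and Fubini's theorem,
$\|u*\varrho_\eps-u\|_{L^\infty}\le\omega(\eps)$. The continuous functions $u*\varrho_\eps$
therefore converge uniformly, as $\eps\downarrow0$, to a continuous representative of $u$.
For this representative, \eqref{increments} is exactly \eqref{modulus}.

Finally, suppose that $f$ is locally $\beta$-H\"older continuous. Then it is
$\beta$-H\"older continuous in the compact set $\overline{B_{R+1}}$, with some constant
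$\Lambda$, and \eqref{modulus} gives $|u(x)-u(y)|\le\Lambda|x-y|^\beta$ for $|x-y|\le1$.
Being continuous with compact support, $u$ is bounded, and for $|x-y|>1$ we have
$|u(x)-u(y)|\le2\|u\|_{L^\infty}|x-y|^\beta$. Thus $u$ is $\beta$-H\"older continuous in
$\R^n$.
\end{proof}

\end{document}
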